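\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[top=2.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cone}{\operatorname{Cone}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}

\title{A sharp middle degree criterion for strong formality of all compact complex manifolds}
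\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a compact, connected complex manifold of dimension $n$, with arbitrary fundamental group, is strongly formal as soon as it is $(n-1)$-strongly formal. This was shown by Rubini when $b_1=0$. Our notion of $s$-strong formality agrees with his in that case and needs no minimal model. The result follows from a rigidity theorem for the pluripotential homotopy type, which does not require the $\ddbar$-Lemma. The bound $n-1$ is optimal for every $n\ge2$. The examples proving this also show that, contrary to a statement of Rubini, strong formality does not pass to hyperplane sections. It fails even for some Calabi--Yau hypersurfaces in $(\CP^1)^8$. We prove a corrected statement, and an exact criterion for manifolds with $b_1=0$ whose first multiplicative relations lie in degree $n+1$.
\end{abstract}

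\pagestyle{plain}
\maketitle

\section*{Introduction}

Compact K\"ahler manifolds are formal \cite{DGMS}. Strong formality, introduced by Milivojevi\'c and Stelzig \cite{MS}, is a refinement that remembers the complex structure. It asks that the commutative bigraded bidifferential algebra (cbba) $A_X$ of forms be weakly equivalent to a cbba with zero differentials. It holds for complete intersections of dimension at least two in projective space \cite{St}, for smooth complete toric varieties and homogeneous compact K\"ahler manifolds \cite{PSZ2}, and for compact hyperk\"ahler manifolds \cite{Co}. It fails for curves of genus at least two and for some simply connected projective threefolds \cite{PSZ,MMS}. Homotopy transfer for cbbas is developed in \cite{So}, and an obstruction theory for the related notion of mixed Hodge formality in \cite{Ma}.

Fern\'andez and Mu\~noz \cite{FM} proved that formality of a closed oriented manifold can be tested below the middle degree, with no assumption on the fundamental group. Rubini \cite[Theorem 3.1]{Ru} proved a pluripotential analogue: a compact, connected $\ddbar$-manifold of dimension $n$ \emph{with $b_1=0$} is strongly formal if and only if it is $(n-1)$-strongly formal. To our knowledge this is the best result of its kind. The assumption $b_1=0$ provides the bigraded minimal model used in his definition, and it is used again in his induction on the generators.

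In this paper we remove that assumption and show that the bound cannot be lowered. We replace the minimal model by an arbitrary cbba $M$ with a highly connected map to $A_X$. When $M$ is non-negatively graded and finite dimensional in each degree, a \emph{$k$-equivalence} $M\to A_X$ is a map which, in Dolbeault and conjugate Dolbeault cohomology, is bijective up to degree $k$ and injective in degree $k+1$ (see Definition \ref{def:equiv} in general). We call $X$ \emph{$s$-strongly formal} if some $M$ has $(s+1)$-equivalences to $A_X$ and to $H_{BC}(X)$ that agree in cohomology. For $\ddbar$-manifolds with $b_1=0$ this is equivalent to Rubini's definition, for every $s$ (Proposition \ref{prop:compare}).

\begin{thmintro}[Theorem \ref{thm:half}]\label{A}
A compact, connected complex manifold of dimension $n\ge1$ is strongly formal if and only if it is $(n-1)$-strongly formal.
\end{thmintro}

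We deduce this from a statement in which neither formality nor the $\ddbar$-Lemma appears.

\begin{thmintro}[Theorem \ref{thm:rigid}]\label{B}
Let $X$ and $Y$ be compact, connected complex manifolds of dimension $n\ge1$. Suppose that there are $n$-equivalences of cbbas $f:M\to A_X$ and $g:M\to A_Y$ such that $\int_Xf(m)=\int_Yg(m)$ for every $\ddbar$-closed $m\in M^{n,n}$. Then $A_X$ and $A_Y$ are weakly equivalent.
\end{thmintro}

In rational homotopy theory, the principle that a closed manifold is governed by half of its model and its fundamental class goes back to Kreck and Triantafillou \cite{KT}; see also \cite{CN}. Our proof does not follow the induction of \cite{FM,Ru}. It uses duality to reduce the extension of an algebra map to the extension of one linear functional.

\begin{thmintro}[Theorem \ref{thm:sharp}]\label{Cthm}
For every $n\ge2$ there is a projective manifold of dimension $n$ that is $(n-2)$-strongly formal and not strongly formal. It is an ample hypersurface in a strongly formal projective manifold. For $n\ge3$ both manifolds can be taken simply connected.
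\end{thmintro}

For $n=3$, optimality of the bound already follows from the threefold of \cite{PSZ}. Theorem \ref{Cthm} contradicts \cite[Theorem 3.8]{Ru}, according to which ample hypersurfaces of dimension $n\ge2$ in an $(n-1)$-strongly formal K\"ahler manifold with $b_1=0$ are strongly formal. The consequence drawn there for complete intersections in products of projective spaces \cite[Corollary 3.9]{Ru} fails too. One more hypothesis repairs the theorem.

\begin{thmintro}[Theorems \ref{thm:ci} and \ref{thm:lef}]\label{D}
For every $m\ge2$, some smooth hypersurface of multidegree $(m,\dots,m)$ in $(\CP^1)^8$ is not strongly formal. On the other hand, let $X$ be an $(n-1)$-strongly formal projective manifold of dimension $n+1\ge3$ with $b_1(X)=0$, and let $Y\subseteq X$ be a smooth ample hypersurface. If no non-zero decomposable class in $H^{n+1}(X)$ restricts to zero on $Y$, then $Y$ is strongly formal.
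\end{thmintro}

Rubini also proved strong formality when $b_1=0$ and the cohomology has no multiplicative relations up to degree $n+1$ \cite[Theorem 3.5]{Ru}. We drop the first assumption, and we settle the next case of the second. The obstruction that appears is the pluripotential version of the Bianchi--Massey tensor of \cite{CN}.

\begin{thmintro}[Theorem \ref{thm:rel}]\label{E}
Let $X$ be a compact, connected $\ddbar$-manifold of dimension $n$ with no relations in cohomology up to degree $n$, and let $K$ be the space of relations of degree $n+1$. If $K=0$, then $X$ is strongly formal. If $b_1(X)=0$, then $X$ is strongly formal if and only if the pairing $k\otimes k'\mapsto\int_X(\ddbar)^{-1}k\wedge k'$ vanishes on the quadratic syzygies among elements of $K$.
\end{thmintro}

In particular, compact K\"ahler threefolds with $b_1=0$ and $b_2\le3$ are strongly formal.

Section \ref{s1} collects the facts on bicomplexes that we use. Section \ref{s2} is algebraic and proves Theorems \ref{A} and \ref{B}. Section \ref{s3} proves Theorem \ref{E}, and then Theorems \ref{Cthm} and \ref{D}.

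\section{Preliminaries and notation}\label{s1}

A single superscript denotes total degree. An element is \emph{closed} if it is killed by both $\partial$ and $\db$. We write $\Lambda W$ for the free graded-commutative algebra on $W$, and $\Lambda^jW$ for its part of word length $j$. Bicomplexes are over $\C$ and need not be bounded. As in \cite{Ru}, morphisms need not preserve real structures.

\subsection{Bicomplexes}
Besides $H_\partial$ and $H_{\db}$, we use the Bott-Chern and Aeppli cohomologies
\[
H_{BC}=\frac{\ker\partial\cap\ker\db}{\im\ddbar},\qquad H_A=\frac{\ker\ddbar}{\im\partial+\im\db},
\]
and the natural map $\iota:H_{BC}\to H_A$. All four cohomologies commute with increasing unions. A \emph{quasi-isomorphism} is a map that is bijective on $H_{BC}$ and $H_A$. A bicomplex is \emph{contractible} if it is a direct sum of squares $\langle x,\partial x,\db x,\ddbar x\rangle$. We use the following facts, for which see \cite[\S1]{St}.

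\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The contractible bicomplexes are the projective ones, and also the injective ones. They are stable under summands and under tensoring with any bicomplex. Every bicomplex $C$ embeds in a contractible one and is a quotient of one. Moreover $C=C_0\oplus F$, with $F$ contractible and $\ddbar C_0=0$.
\item\label{F2} Two maps are \emph{homotopic} if their difference factors through a contractible bicomplex. The homotopy category is triangulated, and its isomorphisms are the quasi-isomorphisms. Short exact sequences give triangles. The cone of $f:M\to A$ is $\cone(f)=(A\oplus I)/M$, where $M\hookrightarrow I$ with $I$ contractible. The shift $C[-1]$ is the kernel of a surjection onto $C$ from a contractible bicomplex. The four cohomologies send triangles to exact sequences, and
\[
H_A^j(C)=H_{BC}^{j+2}(C[-1]),\qquad H_*^j(C)=H_*^{j+1}(C[-1])\quad\text{for }*\in\{\partial,\db\}.
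\]
\end{enumerate}
Since $H_A(C)=C_0/(\partial C_0+\db C_0)$, and any two differentials compose to zero on $C_0$, we also have:
\begin{enumerate}[label=(F\arabic*),start=3]
\item\label{F3} $H_A^{<k}(C)=0$ if and only if $C_0^{<k}=0$. If $T$ has zero differentials, homotopy classes of maps $C\to T$ correspond bijectively to bigraded linear maps $H_A(C)\to T$.
\end{enumerate}
The bicomplex $C$ satisfies the \emph{$\ddbar$-Lemma} if $\iota$ is bijective. Equivalently, $C_0$ has zero differentials.

\subsection{Cbbas and strong formality}
Two cbbas are \emph{weakly equivalent} if a chain of cbba quasi-isomorphisms joins them. A cbba is \emph{strongly formal} if it is weakly equivalent to one with zero differentials. A manifold $X$ is said to have such a property when $A_X$ has it.

If $F$ is contractible, $M\to M\otimes\Lambda F$ is a quasi-isomorphism. So any cbba morphism with source $M$ can be made surjective by replacing $M$ with some $M\otimes\Lambda F$. Surjective quasi-isomorphisms are the surjections with contractible kernel, so they are stable under pullback. Hence any weak equivalence between $A$ and $B$ can be shortened to $A\leftarrow P\to B$.

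A cbba $\Lambda V$ is \emph{nilpotent} if $V$ has a well-ordered basis $\{v_i\}$ of pure bidegrees with $dv_j\in\Lambda\langle v_i\mid i<j\rangle$. It is \emph{minimal} if moreover $\im\ddbar$ consists of decomposable elements, and \emph{simply connected} if $V^{\le1}=0$. For a compact, connected $\ddbar$-manifold $X$ with $b_1=0$ there is a quasi-isomorphism $\Lambda V\to A_X$ with $\Lambda V$ minimal and simply connected \cite[Theorem 2.34]{St}.

On a strongly formal manifold the ABC-Massey products of \cite{AT} vanish \cite[Proposition 4.4]{MS}. We use this as in \cite[\S2]{PSZ}. Let $Y$ be compact and strongly formal. Let $a,b,c,e$ be closed forms of pure bidegree such that $ab=\ddbar x$, $bc=\ddbar y$, and $ae$, $ce$ are exact. Then $[ay-xc]$ lies in $[a]H_A(Y)+H_A(Y)[c]$, so
\begin{equation}\label{eq:massey}
\int_Y(ay-xc)\,e=0.
\end{equation}

\section{$s$-strong formality of arbitrary cbbas}\label{s2}

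We first introduce the notion of connectivity on which the paper rests. We then define $s$-strong formality, compare it with \cite{Ru}, and prove the two main theorems.

\begin{definition}\label{def:equiv}
A bicomplex $C$ is \emph{$k$-acyclic} if $H_\partial^{\le k}(C)=H_{\db}^{\le k}(C)=0$ and $H_A^{<k}(C)=0$. A map is a \emph{$k$-equivalence} if its cone is $k$-acyclic.
\end{definition}

By \ref{F3}, $C$ is $k$-acyclic exactly when $C_0^{<k}=0$ and both $\partial$ and $\db$ are injective on $C_0^k$. In that case $H_{BC}^{\le k}(C)=0$. By \ref{F2}, a map $f$ is a $k$-equivalence if and only if:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $H_\partial(f)$ and $H_{\db}(f)$ are bijective in degrees $\le k$ and injective in degree $k+1$;
\item\label{E2} $H_A^{\le k-1}(f)$ is surjective and $H_{BC}^{\le k+1}(f)$ is injective.
\end{enumerate}

\begin{remark}\label{rem:bounded}
Suppose that the source and target of $f$ are bounded below and have finitely many non-zero bidegrees in each degree. Then \ref{E1} implies \ref{E2}. Indeed, the cone $C$ can be chosen with the same boundedness. Suppose that the lowest degree $j$ of $C_0$ is less than $k$, and take $0\ne w\in C_0^{p,j-p}$ with $p$ maximal. Then $\partial w\neq0$, because $H^j_\partial(C)=0$. But $\partial w\in\db C_0^{p+1,j-p-1}=0$, because $H_{\db}^{j+1}(C)=0$.
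\end{remark}

\begin{lemma}\label{lem:acyclic}
The following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{i} The $k$-acyclic bicomplexes are stable under summands, extensions and increasing unions. A composite of $k$-equivalences is a $k$-equivalence.
\item\label{ii} $C$ is $k$-acyclic if and only if $C[-1]$ is $(k+1)$-acyclic.
\item\label{iii} A $k$-equivalence is surjective on $H_{BC}^{\le k}$ and injective on $H_A^{\le k}$.
\item\label{iv} If $W$ is $k$-acyclic and $H_A^{<j}(C)=0$, then $C\otimes W$ is $(j+k)$-acyclic.
\item\label{v} If $W$ is $k$-acyclic and $W'$ is $l$-acyclic, then $W\otimes W'$ is $(k+l+1)$-acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
Part \ref{i} follows from \ref{F2}, since the cone of a composite is an extension of the two cones. In \ref{ii}, \ref{iv} and \ref{v} we may discard contractible summands, and so assume that $\ddbar=0$ on $C$, $W$ and $W'$.

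\ref{ii} The conditions on $H_\partial$ and $H_{\db}$ correspond by \ref{F2}. Let $C$ be $k$-acyclic, and let $F$ be the sum of squares freely generated by the vector space $C$. The surjection $F\to C$ is bijective in degrees $\le k$, so $H_A^{\le k}(C[-1])=0$. Conversely, if $C[-1]$ is $(k+1)$-acyclic, then $H_A^{\le k-1}(C)=H_{BC}^{\le k+1}(C[-1])=0$.

\ref{iii} The cone $C$ satisfies $H_{BC}^{\le k}(C)=0$ and, by \ref{ii}, $H_A^{\le k}(C[-1])=0$.

\ref{iv} The product vanishes below degree $j+k$. On $C^j\otimes W^k$, the components of $\partial$ and $\db$ with values in $C^j\otimes W^{k+1}$ are injective.

\ref{v} The conditions on $H_\partial$ and $H_{\db}$ follow from the K\"unneth formula. It remains to show that $\ddbar$ is injective on the lowest degree $W^k\otimes W'^{\,l}$, where it equals $\pm(\partial\otimes\db-\db\otimes\partial)$. Given $t\neq0$ there, let $t_p\in W^{p,k-p}\otimes W'^{\,l}$ be its non-zero component with $p$ maximal. The component of $\ddbar t$ in $W^{p+1,k-p}\otimes W'^{\,l+1}$ is $\pm(\partial\otimes\db)t_p\ne0$.
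\end{proof}

\begin{definition}\label{def:s}
Let $A$ be a cbba, and regard $H_{BC}(A)$ as a cbba with zero differentials. Two cbba morphisms $f:M\to A$ and $g:M\to H_{BC}(A)$ are \emph{compatible} if $H_A(f)=\iota\circ H_A(g)$. For $s\ge0$, we say that $A$ is \emph{$s$-strongly formal} if there are compatible morphisms $f$ and $g$ that are both $(s+1)$-equivalences.
\end{definition}

\begin{remark}\label{rem:one}
A strongly formal cbba is $s$-strongly formal for all $s$. To see this, take quasi-isomorphisms $A\leftarrow P\to H$, where $H$ has zero differentials, and use them to identify $H$ with $H_{BC}(A)$.

If $A$ satisfies the $\ddbar$-Lemma and $f,g$ are compatible, then $f$ is a $k$-equivalence if and only if $g$ is. Indeed, by \ref{F3}, $g$ is homotopic to the composite of $f$ with the quasi-isomorphism of bicomplexes $A\to A_0=H_{BC}(A)$.
\end{remark}

\begin{lemma}\label{lem:lift}
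Let $A$ be $s$-strongly formal, and let $\cC$ be a nilpotent cbba generated in degrees $\le s+1$. Every morphism $\rho:\cC\to A$ is compatible with some $\psi:\cC\to H_{BC}(A)$.
\end{lemma}

\begin{proof}
Take $f,g$ as in Definition \ref{def:s}. Replacing $M$ by $M\otimes\Lambda F$ and setting $g(F)=0$, we may assume that $f$ is surjective. Its kernel $J$ is $(s+2)$-acyclic by Lemma \ref{lem:acyclic}\ref{ii}. We construct a morphism $\lambda:\cC\to M$ with $f\lambda=\rho$ along the well-ordered basis, and then put $\psi=g\lambda$.

Let $v$ be the next generator, of bidegree $(p,q)$, and choose $m\in M^{p,q}$ with $f(m)=\rho(v)$. The element $e=\lambda(dv)-dm\in J^{p+1,q}\oplus J^{p,q+1}$ satisfies $de=0$. In particular $\partial e^{p+1,q}=0=\db e^{p,q+1}$. Since $e$ has degree at most $s+2$, its component in $J_0$ vanishes. So $e$ lies in an injective bicomplex, and hence $e=dj$ for some $j\in J^{p,q}$. Put $\lambda(v)=m+j$.
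\end{proof}

Let $A$ satisfy the $\ddbar$-Lemma and have a simply connected minimal model $\rho:\cM=\Lambda V\to A$. Let $\cC$ be the sub-cbba generated by $V^{\le s}$. By \cite[Lemma 2.7]{Ru}, $\cM$ is $s$-strongly formal in the sense of \cite[Definition 2.6]{Ru} exactly when $\rho|_{\cC}$ is compatible with some $\psi:\cC\to H_{BC}(A)$. (That lemma also asks for agreement on $H_{BC}$, which follows because $\iota$ is injective.)

\begin{proposition}\label{prop:compare}
In this situation, $A$ is $s$-strongly formal in the sense of Definition \ref{def:s} if and only if $\cM$ is $s$-strongly formal in the sense of \cite{Ru}. If so, the cbba $M$ in Definition \ref{def:s} can be taken free on generators of degrees between $2$ and $s+1$.
\end{proposition}

\begin{proof}
As $V^{\le1}=0$, decomposable elements of degree $\le s+2$ lie in $\Lambda V^{\le s}$. By minimality, $\cC=\Lambda(V^{\le s}\oplus V')$, where $V'\subseteq V^{s+1}$ consists of the linear parts of $\partial V^s+\db V^s$. After a triangular change of the well-ordered basis, $V'$ is spanned by basis vectors. So $\cC$ is nilpotent, and Lemma \ref{lem:lift} gives one implication.

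Conversely, let $\psi$ be given. In the space of closed elements of $\cM^{s+1}$, choose a bigraded complement $Z$ of those lying in $\cC$. Then $M=\cC\otimes\Lambda Z$ is a sub-cbba of $\cM$. Let $f=\rho|_M$, and extend $\psi$ to $g:M\to H_{BC}(A)$ by $g(z)=[\rho(z)]$. These maps are compatible, since $H_A(M)=H_A(\cC)\otimes\Lambda Z$. By Remark \ref{rem:one} it suffices to prove that $\cM/M$ is $(s+1)$-acyclic. This quotient vanishes in degrees $\le s$. By the symmetry between $\partial$ and $\db$, we only have to show that $x\in\cM^{s+1}$ and $\db x\in M$ imply $x\in M$.

As in \cite{DGMS}, the $\ddbar$-Lemma shows that $(\ker\partial,\db)\hookrightarrow(\cM,\db)$ is a quasi-isomorphism of differential graded algebras. Compose it with a minimal Sullivan model of $(\ker\partial,\db)$. The result is a quasi-isomorphism of Sullivan algebras, so it induces a quasi-isomorphism on indecomposables \cite[Proposition 14.13]{FHT}. Since $\db x\in M^{s+2}$ is decomposable, it follows that
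\[
x\in(\ker\partial)^{s+1}+\db\cM^s+\Lambda V^{\le s}.
\]
By the $\ddbar$-Lemma, $(\ker\partial)^{s+1}$ is spanned by closed elements and $\partial\cM^s$. Hence $x\in M$.
\end{proof}

\begin{remark}
The proof shows that the closed classes of degree $s+1$ can be added freely in the simply connected case. In general they must be included. If Definition \ref{def:s} asked only for \ref{E2}, every compact Riemann surface would be $0$-strongly formal with $M=\C$, and Theorem \ref{A} would fail by \cite{PSZ}.
\end{remark}

We now bring in duality, with a variant of \cite[Definition 2.8]{Ru} that applies to $A_X$ itself. Let $\C_{n,n}$ be a copy of $\C$ in bidegree $(n,n)$.

\begin{definition}
Let $n\ge1$. An \emph{$n$-SD cbba} is a cbba $A$ with a map of bicomplexes $\int_A:A\to\C_{n,n}$ such that:
\begin{enumerate}[label=(\roman*)]
\item $H_{BC}(A)$ and $H_A(A)$ are non-zero and finite dimensional, and $H_A^{\le0}(A/\C)=0$;
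\item the pairing $H_{BC}^{p,q}(A)\times H_A^{n-p,n-q}(A)\to\C$, $(x,y)\mapsto\int_Axy$, is perfect for all $p,q$.
\end{enumerate}
\end{definition}

If $X$ is compact and connected of dimension $n$, then $A_X$ is $n$-SD. Finiteness and duality are proved in \cite{Sch}, and pluriharmonic functions on $X$ are constant.

The next statement is the counterpart of \cite[Proposition 2.9]{Ru}.

\begin{proposition}\label{prop:ddbar}
An $(n-1)$-strongly formal $n$-SD cbba satisfies the $\ddbar$-Lemma.
\end{proposition}

\begin{proof}
We have $H_A(f)=\iota\circ H_A(g)$ for two $n$-equivalences $f,g$. By \ref{E2}, $\iota$ is surjective in degrees $<n$. By Lemma \ref{lem:acyclic}\ref{iii}, $H_A^{\le n}(f)$ is injective, while $H_{BC}^{\le n}(g)$, and hence $H_A^{\le n}(g)$, is surjective. So $\iota$ is injective in degrees $\le n$. Up to sign, the transpose of $\iota$ in degree $k$ is $\iota$ in degree $2n-k$. Thus $\iota$ is bijective in every degree.
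\end{proof}

Let $A$ and $B$ be $n$-SD cbbas. A \emph{matching pair} consists of two $n$-equivalences of cbbas $f:M\to A$ and $g:M\to B$ such that $\int_Af$ and $\int_Bg$ agree on $H_A^{n,n}(M)$. The following lemma is the main step.

\begin{lemma}\label{lem:main}
Let $(f,g)$ be a matching pair on $M$. There are a cbba $M'\supseteq M$, a matching pair $(f',g')$ on $M'$ extending $(f,g)$, and a sub-bicomplex $M\subseteq E\subseteq M'$ on which both $f'$ and $g'$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
\textbf{Step 1: construction of $M'$ and $f'$.}
Embed $M$ in a contractible bicomplex $I$. Together with $f$, this embeds $M$ in $E=A\oplus I$. The projection $f':E\to A$ is a quasi-isomorphism extending $f$, and $W=E/M=\cone(f)$ is $n$-acyclic.

Choose a splitting $E=M\oplus W$ of bigraded vector spaces. Let $M'=M\otimes\Lambda W$, with the derivations that extend the differentials of $E$. A map of bicomplexes from $E$ to a cbba extends uniquely to a cbba morphism on $M'$, provided that it is a cbba morphism on $M$. In particular we obtain $f':M'\to A$.

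Consider the differential $M$-submodule $N=M\oplus(M\otimes W)$ of $M'$. Word length filters $M'/N$, with quotients the tensor product bicomplexes $M\otimes\Lambda^jW$ for $j\ge2$. Also $N/E=(M/\C)\otimes W$. The map $M/\C\to A/\C$ has the same cone as $f$, so $H_A^{\le0}(M/\C)=0$ by Lemma \ref{lem:acyclic}\ref{iii}. Hence $H_A^{<0}(M)=0$ as well. Since $\Lambda^jW$ is a summand of $W^{\otimes j}$, parts \ref{i}, \ref{iv} and \ref{v} of Lemma \ref{lem:acyclic} give
\begin{equation}\label{eq:conn}
M'/N\ \text{ is $(2n+1)$-acyclic},\qquad M'/E\ \text{ is $(n+1)$-acyclic}.
\end{equation}

\medskip\noindent\textbf{Step 2: a functional on $N\otimes_MB$.}
Regard $B$ as an $M$-module through $g$, and put
\[
S=(N\oplus B)/\{(m,-g(m)):m\in M\},\qquad T=N\otimes_MB.
\]
Both contain $B$. The map $S\to T$, $(x,b)\mapsto x\otimes1+1\otimes b$, is the identity on $B$. On the quotients by $B$ it is $1\otimes g:W\otimes M\to W\otimes B$. Its cone is therefore $W\otimes\cone(g)$, which is $(2n+1)$-acyclic by Lemma \ref{lem:acyclic}\ref{v}. So $H_A^{n,n}(S)\to H_A^{n,n}(T)$ is injective, and the sequence
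\[
H_A^{n,n}(M)\longrightarrow H_A^{n,n}(N)\oplus H_A^{n,n}(B)\longrightarrow H_A^{n,n}(T)
\]
is exact. Because $(f,g)$ is matching, the functional $(x,b)\mapsto\int_Af'(x)+\int_Bb$ on the middle term vanishes on the image of the first map. It thus comes from a functional on $H_A^{n,n}(T)$. By \ref{F3} we may represent the latter by a map of bicomplexes $\tau:T\to\C_{n,n}$.

The difference $\tau|_B-\int_B$ factors through a contractible, hence injective, bicomplex. So it extends to a null-homotopic map on $T$. Subtracting this extension from $\tau$, we arrange that
\begin{equation}\label{eq:tau}
\tau(1\otimes b)=\int_Bb\quad\text{for all }b\in B,\qquad
\tau(x\otimes1)=\int_Af'(x)\quad\text{for all $\ddbar$-closed }x\in N.
\end{equation}

\medskip\noindent\textbf{Step 3: construction of $g'$.}
Let $DB=\operatorname{Hom}(B,\C_{n,n})$ be the dual bicomplex, with its $M$-module structure. The $M$-linear map $\theta:B\to DB$, $\theta(b)(b')=\int_Bbb'$, is a quasi-isomorphism because $B$ is $n$-SD. Define an $M$-linear map of bicomplexes
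\[
\phi:N\to DB,\qquad\phi(x)(b)=\tau(x\otimes b).
\]
By \eqref{eq:tau}, $\phi|_M=\theta g$.

Choose a surjection $\epsilon:F\to DB$ with $F$ contractible. The kernel $J$ of $\theta+\epsilon:B\oplus F\to DB$ is contractible, so $B\oplus F\cong DB\oplus J$. The $DB$-component of $(g,0):M\to B\oplus F$ is extended to $E$ by $\phi$. The $J$-component extends to $E$ by injectivity. We obtain maps of bicomplexes $g':E\to B$ and $\lambda:E/M=W\to F$ such that
\[
g'|_M=g,\qquad\phi|_E=\theta g'+\epsilon\lambda.
\]
Extend $g'$ to a cbba morphism $M'\to B$. On $N$, the map $\phi-\theta g'$ is $M$-linear, so it equals the composite
\[
N\longrightarrow M\otimes W\xrightarrow{\ 1\otimes\lambda\ }M\otimes F\xrightarrow{\ m\otimes y\,\mapsto\, m\cdot\epsilon(y)\ }DB.
\]
As $M\otimes F$ is contractible, this map is null-homotopic. Evaluating at $1\in B$ and using \eqref{eq:tau}, we find that $\int_Af'$ and $\int_Bg'$ agree on $H_A^{n,n}(N)$. By \eqref{eq:conn}, $H_A^{n,n}(N)\to H_A^{n,n}(M')$ is surjective. So they agree on $H_A^{n,n}(M')$.

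\medskip\noindent\textbf{Step 4: conclusion.}
If $x\in E$ is closed and $y\in E$ is $\ddbar$-closed, then $xy\in M'$ is $\ddbar$-closed. Hence
\[
\int_Bg'(x)g'(y)=\int_Af'(x)f'(y).
\]
The right-hand side is a perfect pairing between $H_{BC}(E)$ and $H_A(E)$. So $g'|_E$ is injective on both cohomologies, and $\dim H_*(A)\le\dim H_*(B)$ for $*\in\{BC,A\}$. The hypotheses are symmetric in $A$ and $B$, so the opposite inequalities also hold. Thus $g'|_E$ is a quasi-isomorphism.

Since $f'$ and $g'$ are quasi-isomorphisms on $E$, both $\cone(f')[-1]$ and $\cone(g')[-1]$ are quasi-isomorphic to $M'/E$. By \eqref{eq:conn} and Lemma \ref{lem:acyclic}\ref{ii}, $f'$ and $g'$ are $n$-equivalences.
\end{proof}

\begin{theorem}\label{thm:rigid}
Two $n$-SD cbbas that admit a matching pair are weakly equivalent.
\end{theorem}

\begin{proof}
Iterating Lemma \ref{lem:main} gives $M=M_0\subseteq E_0\subseteq M_1\subseteq E_1\subseteq\cdots$. The cbba $P=\bigcup_iM_i$ maps to $A$ and to $B$. Both maps are quasi-isomorphisms on each $E_i$, and hence on $P=\bigcup_iE_i$.
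\end{proof}

\begin{theorem}\label{thm:half}
An $n$-SD cbba is strongly formal if and only if it is $(n-1)$-strongly formal. In particular, this holds for every compact, connected complex manifold of dimension $n\ge1$.
\end{theorem}

\begin{proof}
One implication is in Remark \ref{rem:one}. Let $A$ be $(n-1)$-strongly formal. By Proposition \ref{prop:ddbar}, $\iota$ is bijective, so $H_{BC}(A)$ is $n$-SD with the functional induced by $\int_A$. The compatible maps of Definition \ref{def:s} form a matching pair, and Theorem \ref{thm:rigid} applies.
\end{proof}

\section{Applications and counterexamples in complex geometry}\label{s3}

All manifolds in this section are compact and connected, and satisfy the $\ddbar$-Lemma. We identify their cohomologies and write $H(X)$.

Choose a bigraded space $U$ of closed forms on $X$ that maps isomorphically onto the indecomposables of $H(X)$. Let $R=\Lambda U$, with zero differentials, and let $\rho:R\to A_X$ be the induced morphism. The \emph{relations} are the elements of the kernel of $R\to H(X)$. Let $K$ be the space of relations of degree $n+1$, where $n=\dim X$. Choose a linear map $u:K\to A_X$ of bidegree $(-1,-1)$ with $\ddbar u(k)=\rho(k)$, and set
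\[
h:K\otimes R^{n+1}\to\C,\qquad h(k\otimes m)=\int_Xu(k)\,\rho(m).
\]
By Stokes' theorem, the restriction of $h$ to $K\otimes K$ does not depend on $u$.

\begin{theorem}\label{thm:rel}
Assume that there are no non-zero relations of degree $\le n$.
\begin{enumerate}[label=(\roman*)]
\item If $K=0$, then $X$ is strongly formal.
\item If $b_1(X)=0$, then $X$ is strongly formal if and only if $h$ vanishes on the kernel of the multiplication $K\otimes K\to R$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $K=0$, the maps $\rho$ and $R\to H(X)$ are compatible $n$-equivalences, and Theorem \ref{thm:half} applies. Now let $b_1(X)=0$ and $K\ne0$, so that $R^1=0$ and $n\ge3$.

Let $r(K)$ be a copy of $K$ with bidegrees lowered by $(1,1)$. Let $W=r(K)\oplus\partial r(K)\oplus\db r(K)$, regarded as a bicomplex with $\ddbar W=0$. Define the cbba $M=R\otimes\Lambda W$ by $\ddbar r(k)=k$. Word length filters it with quotients $R\otimes\Lambda^jW$. Extend $\rho$ to $f:M\to A_X$ by $f(r(k))=u(k)$.

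If $X$ is strongly formal, Lemma \ref{lem:lift} gives a morphism $g$ compatible with $f$. When $\sum k_ik_i'=0$ with $k_i,k_i'\in K$, the element $\sum r(k_i)k_i'$ is $\ddbar$-closed and killed by $g$. Hence $h(\sum k_i\otimes k_i')=0$.

Conversely, assume this vanishing. Let $Q$ be the kernel of the multiplication $K\otimes R^{n+1}\to R$. Then $h|_Q$ factors through $Q\to K\otimes H^{n+1}(X)$. By Poincar\'e duality there is a linear map $c:K\to H^{n-1}(X)$ of bidegree $(-1,-1)$ such that
\begin{equation}\label{eq:c}
h\Big(\sum k_i\otimes m_i\Big)=\sum\int_Xc(k_i)\,[\rho(m_i)]\qquad\text{whenever }\sum k_i\otimes m_i\in Q.
\end{equation}
Extend $R\to H(X)$ to $g:M\to H(X)$ by $g(r(k))=c(k)$. We show that $(f,g)$ is a matching pair, so that Theorem \ref{thm:rigid} concludes the proof.

We have $H_{\db}(W)=\partial r(K)$. In degrees $\le n+1$, therefore, $H_{\db}(M/R)$ is this copy of $K$ in degree $n$, and the connecting map sends it isomorphically onto $K$. So $H_{\db}^{\le n+1}(M)=R^{\le n+1}/K$, and likewise for $\partial$. By Remark \ref{rem:bounded}, $f$ and $g$ are $n$-equivalences.

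The bicomplex $W$ is $(n-1)$-acyclic, so $H_A^{<jn-1}(\Lambda^jW)=0$ by Lemma \ref{lem:acyclic}\ref{v}. The top degree $2n$ of $W\otimes W$ lies in $\im\partial+\im\db$, so $H_A(\Lambda^2W)$ is concentrated in degree $2n-1$. As $R^1=0$ and $3n-1>2n$, we get $H_A^{2n}(R\otimes\Lambda^jW)=0$ for all $j\ge2$. Hence every class in $H_A^{n,n}(M)$ has a representative $m_0+\sum r(k_i)m_i$, with $m_0\in R$ and $\sum k_i\otimes m_i\in Q$. On such an element the two integrals agree by \eqref{eq:c}.
\end{proof}

The following corollary extends the threefold case of \cite[Corollary 3.4]{Ru}. It is modelled on an intrinsic formality result in \cite{CN}.

\begin{corollary}
A compact K\"ahler threefold with $b_1=0$ and $b_2\le3$ is strongly formal. In particular, so is every Fano threefold of Picard rank at most $3$.
\end{corollary}

\begin{proof}
There are no relations of degree $\le3$. By the Hard Lefschetz Theorem, $K\subseteq\operatorname{Sym}^2H^2$ has dimension $b_2(b_2-1)/2\le3$. The form $h$ is symmetric on $K$, so it suffices to show that $\operatorname{Sym}^2K\to\operatorname{Sym}^4H^2$ is injective.

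A quadratic form of rank one or two is a product of linear forms. Since $\operatorname{Sym}H^2$ is a domain, a non-zero element of the kernel must have rank three. Then $b_2=3$, and $k_1k_3=k_2^2$ for some basis of $K$. Unique factorization gives $K=\langle x^2,xy,y^2\rangle$ with $x,y\in H^2$ independent. The plane $\langle x,y\rangle$ is then isotropic for the non-degenerate form $(v,w)\mapsto\int\omega vw$ on $H^2\cong\C^3$, where $\omega$ is a K\"ahler class. This is impossible.
\end{proof}

We turn to manifolds that are not strongly formal. For an exact form $\kappa$ on a compact K\"ahler manifold $(Y,\omega)$, put
\[
\cE_Y(\kappa)=\min\{\|\eta\|_{L^2}^2:d\eta=\kappa\}=\langle G\kappa,\kappa\rangle,
\]
where $G$ is the Green operator of the Laplacian of $d$. The next proposition extends to higher dimension the argument used for curves in \cite{PSZ}. Computations of this kind also appear in work on the arithmetic Hodge index conjecture; see \cite{Ku}.

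\begin{proposition}\label{prop:energy}
Let $(Y,\omega)$ be a strongly formal compact K\"ahler manifold of dimension $n$. Let $\alpha,\beta$ be closed forms of pure bidegree whose degrees add up to $n+1$. Assume that $\alpha\beta$ and $\alpha\bar\beta$ are exact, and that $\omega\alpha\beta=\omega\alpha\bar\beta=0$ as forms. Then $\cE_Y(\alpha\beta)=\cE_Y(\alpha\bar\beta)$.
\end{proposition}

\begin{proof}
Let $\kappa=\ddbar u$ be an $(n+1)$-form of pure bidegree with $\omega\kappa=0$. We claim that
\begin{equation}\label{eq:energy}
\Big|\int_Yu\,\bar\kappa\Big|=2\,\cE_Y(\kappa).
\end{equation}
The integral does not depend on $u$, because $\bar\kappa$ is $\ddbar$-exact. Let $L$ be multiplication by $\omega$. The form $G\kappa$ is closed, so the K\"ahler identity $[L^*,\db]=-i\partial^*$ gives
\[
\ddbar L^*G\kappa=i\partial\partial^*G\kappa=\tfrac i2\kappa.
\]
We may therefore take $u=-2iL^*G\kappa$. Since $L\kappa=0$ and $[L,L^*]=1$ in degree $n+1$, we have $LL^*\kappa=\kappa$. Then $L^2L^*\kappa=0$, so $L^*\kappa$ is a primitive $(n-1)$-form. Weil's formula \cite[Proposition 1.2.31]{Hu} gives $\kappa=\mu*L^*\kappa$ for a constant $\mu$ of modulus one. Hence
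\[
\Big|\int_Yu\,\bar\kappa\Big|=|\langle u,L^*\kappa\rangle|=2\,|\langle G\kappa,LL^*\kappa\rangle|=2\,\cE_Y(\kappa).
\]

Now write $\beta\alpha=\ddbar x$ and $\alpha\bar\beta=\ddbar y$. Applying \eqref{eq:massey} to $(a,b,c,e)=(\beta,\alpha,\bar\beta,\bar\alpha)$ gives $\int_Yx\bar\beta\bar\alpha=\pm\int_Yy\bar\alpha\beta$. By \eqref{eq:energy}, this is the assertion.
\end{proof}

Let $Y$ be a smooth ample hypersurface in a projective manifold $X$ of dimension $n+1$. By the Lefschetz hyperplane Theorem \cite[Proposition 5.2.6]{Hu}, restriction in cohomology is bijective in degrees $<n$ and injective in degree $n$. This has two consequences.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The restrictions $A_X\to A_Y$ and $H(X)\to H(Y)$ are $(n-1)$-equivalences.
\item\label{L2} By duality, the Gysin map $H^{n+1}(Y)\to H^{n+3}(X)$ is injective. In particular, a class $k\in H^{n+1}(X)$ with $k\cdot[Y]=0$ restricts to zero on $Y$.
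\end{enumerate}

\begin{theorem}\label{thm:sharp}
Let $p,q\ge1$ and $n=p+q-1\ge2$. Let $X_1\subseteq\CP^{p+1}$ and $X_2\subseteq\CP^{q+1}$ be smooth hypersurfaces of degrees $p+2$ and $q+2$. Let $Y\subseteq X=X_1\times X_2$ be any smooth divisor of bidegree $(d_1,d_2)$, with $d_1,d_2>0$. Then $X$ is strongly formal, while $Y$ is $(n-2)$-strongly formal and not strongly formal. If $p,q\ge2$, both are simply connected.
\end{theorem}

\begin{proof}
Each $X_i$ is strongly formal, by \cite[Theorem 3.5]{St} in dimension $\ge2$ and by Theorem \ref{thm:rel}(i) for an elliptic curve. The map $A_{X_1}\otimes A_{X_2}\to A_X$ is a quasi-isomorphism, by the K\"unneth formula and the $\ddbar$-Lemma. So $X$ is strongly formal. Composing compatible quasi-isomorphisms $A_X\leftarrow P\to H(X)$ with the restrictions, we see from \ref{L1} that $Y$ is $(n-2)$-strongly formal. The last assertion is the Lefschetz theorem for $\pi_1$.

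Let $\alpha$ and $\beta$ be the pullbacks of non-zero holomorphic forms of top degree on $X_1$ and $X_2$. Let $\omega=\omega_1+\omega_2$ be a product K\"ahler form in the class $[Y]$. Then $\omega_1\alpha=0$ and $\omega_2\bar\beta=0$, so $\omega\alpha\bar\beta=0$. By \ref{L2}, $\alpha\bar\beta$ is exact on $Y$. Moreover $\alpha\beta|_Y=0$, as it has bidegree $(n+1,0)$.

Being ample, $Y$ surjects onto both factors. So $\alpha|_Y$ and $\beta|_Y$ are non-zero on a dense open set. They have bidegrees $(p,0)$ and $(q,0)$, and hence $\alpha\bar\beta|_Y\ne0$. Thus $\cE_Y(\alpha\beta)=0<\cE_Y(\alpha\bar\beta)$, and $Y$ is not strongly formal by Proposition \ref{prop:energy}.
\end{proof}

\begin{remark}
For $p=q=2$ we obtain threefolds in a product of two quartic K3 surfaces, which contradict \cite[Theorems 2.14 and 3.8]{Ru}. The proof of \cite[Lemma 2.12]{Ru} takes a $\ddbar$-primitive $\gamma$ in the subalgebra of the generators already treated, for degree reasons. This is not justified for generators of degree $n-1$, since $\gamma$ then also has degree $n-1$. That case is not needed for \cite[Theorem 3.1]{Ru}, which is recovered by Theorem \ref{thm:half} and Proposition \ref{prop:compare}.
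\end{remark}

Products of projective spaces carry no holomorphic forms of positive degree, so there we separate the two energies by a degeneration. That nodal hypersurfaces through a subvariety detect its class is an idea we take from Thomas \cite{Th}. For the related asymptotics of height pairings, see \cite{BP}.

\begin{theorem}\label{thm:ci}
For every $m\ge2$ there is a smooth hypersurface of multidegree $(m,\dots,m)$ in $(\CP^1)^8$ that is not strongly formal.
\end{theorem}

\begin{proof}
On $F=(\CP^1)^4$, let $x_1,\dots,x_4$ be the pullbacks of the Fubini--Study form of area one. With $\zeta=e^{2\pi i/3}$, put
\[
a=(x_1x_2+x_3x_4)+\zeta(x_1x_3+x_2x_4)+\zeta^2(x_1x_4+x_2x_3).
\]
Since $x_i^2=0$, we have $(x_1+\dots+x_4)a=0$ and $a^2=0$ as forms, and $\int_Fa\bar a=6$. On $X=F\times F$, let $\alpha,\beta$ be the two pullbacks of $a$, and let $\omega$ be the sum of the eight Fubini--Study forms. Then $\omega\alpha\beta=\omega\alpha\bar\beta=0$. By \ref{L2}, both $\alpha\beta$ and $\alpha\bar\beta$ are exact on every smooth divisor of $\mathcal L=\mathcal O(m,\dots,m)$. By Proposition \ref{prop:energy}, it suffices to find one on which their energies differ.

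\medskip\noindent\textbf{Step 1: a nodal hypersurface.}
Let $\pi:\tilde X\to X$ be the blow-up of the diagonal $\Delta$, with exceptional divisor $D$. The sheaf $\mathcal I_\Delta(1,\dots,1)$ is globally generated. So $\mathcal I_\Delta\otimes\mathcal L$ is globally generated and $\pi^*\mathcal L(-D)$ is very ample. A general section $\sigma_0$ of $\mathcal I_\Delta\otimes\mathcal L$ defines divisors $Y_0\subseteq X$ and $\tilde Y_0\in|\pi^*\mathcal L(-D)|$. By Bertini's theorem, $\tilde Y_0$ and $D_0=D\cap\tilde Y_0$ are smooth.

The singular points of $Y_0$ are thus the zeros of $d\sigma_0$ on $\Delta$. This is a general member of a generating space of sections of the rank four bundle $N^*_\Delta\otimes\mathcal L$, so its zeros are non-degenerate. Near one of them, write $\sigma_0=\sum_{i=1}^4z_iw_i$, where the $z_i$ are equations of $\Delta$. Non-degeneracy means that $(z,w)$ are local coordinates. Hence $Y_0$ has only finitely many singular points, all nodes.

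Choose a general section $\sigma_1$ of $\mathcal L$. Then $Y_t=\{\sigma_0+t\sigma_1=0\}$ is smooth for small $t\ne0$.

\medskip\noindent\textbf{Step 2: $\cE_{Y_t}(\alpha\beta)$ is bounded as $t\to0$.}
The map $\tilde Y_0\to Y_0$ is an isomorphism outside $\Delta$, and the preimage of $\Delta$ is $D_0$. This gives an exact sequence
\[
H^7(D_0)\longrightarrow H^8(Y_0)\longrightarrow H^8(\tilde Y_0)\oplus H^8(\Delta).
\]
The sixfold $D_0$ is ample in $D$, a projective bundle over $F$. So $b_7(D_0)=b_5(D_0)=b_5(D)=0$. The form $\alpha\beta$ restricts to $a^2=0$ on $\Delta$. Therefore $\pi^*[\alpha\beta]$ is killed by $[D]$ as well as by $\pi^*[\omega]$, and by \ref{L2} it vanishes on $\tilde Y_0$.

It follows that $[\alpha\beta]=0$ in $H^8(Y_0)$. So $\alpha\beta$ has a smooth $d$-primitive on a neighbourhood of $Y_0$ that deformation retracts onto $Y_0$. The restrictions of this primitive to the $Y_t$ are bounded in $L^2$, since the $Y_t$ have constant volume.

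\medskip\noindent\textbf{Step 3: $\cE_{Y_t}(\alpha\bar\beta)\to\infty$ as $t\to0$.}
Put $\kappa=\alpha\bar\beta$. Suppose that, along a sequence $t\to0$, the forms $\kappa|_{Y_t}$ have $d$-primitives of bounded $L^2$ norm. Over compact subsets of the smooth locus $Y^*$ of $Y_0$, the $Y_t$ are graphs that converge smoothly to $Y^*$. A weak limit along a subsequence gives an $L^2$ form $\eta$ of degree $7$ on $Y^*$, with $d\eta=\kappa$ as currents.

On a ball of $X$ around a node, write $\kappa=d\xi$ with $\xi$ smooth. A punctured neighbourhood of the node in $Y_0$ is a cylinder $(0,\infty)\times\Sigma$, where $\Sigma$ is the link, of dimension $13$. Its metric is uniformly equivalent to $e^{-2\tau}(d\tau^2+g_\Sigma)$. The $L^2$ norm in the middle degree is conformally invariant, so the $d$-closed form $\eta-\xi$ is square integrable for $d\tau^2+g_\Sigma$.

Let $\gamma$ be a $d$-closed $6$-form on $\Sigma$, and let $\chi\in C_c^\infty(0,\infty)$ have integral one. The number
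\[
\int(\eta-\xi)\wedge\chi(\tau)\,d\tau\wedge\gamma
\]
does not depend on $\chi$. It is bounded by a constant times $\|\chi\|_{L^2}$, which can be made arbitrarily small. So it is zero. By Poincar\'e duality on $\Sigma$, we get $\eta-\xi=d\nu$ for a current $\nu$ on the cylinder.

Do this at every node, and let $\varphi$ be a cutoff function equal to one near the nodes and supported in these neighbourhoods. On $Y^*$ we have
\[
\kappa-d(\varphi\xi)=d\big(\eta-\varphi\xi-d(\varphi\nu)\big),
\]
and the current in brackets has compact support. Thus $\kappa-d(\varphi\xi)$ is zero in $H^8_c(Y^*)\cong H^8(Y_0)$. This contradicts $\int_\Delta\kappa=\int_Fa\bar a=6$.

By Steps 2 and 3, $Y_t$ is not strongly formal for all small $t\ne0$.
\end{proof}

In both families, a non-zero product of degree $n+1$ on $X$ becomes exact on $Y$. When $b_1(X)=0$, excluding this is enough.

\begin{theorem}\label{thm:lef}
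Let $X$ be an $(n-1)$-strongly formal projective manifold of dimension $n+1\ge3$ with $b_1(X)=0$, and let $Y\subseteq X$ be a smooth ample hypersurface. If $H^{n+1}(X)\to H^{n+1}(Y)$ is injective on the subspace of decomposable classes, then $Y$ is strongly formal.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:compare}, there are compatible $n$-equivalences $f:M\to A_X$ and $g:M\to H(X)$, with $M$ free on generators of degrees between $2$ and $n$. In particular $g(M^{n+1})$ consists of decomposable classes.

Let $Z$ be a bigraded space of closed $n$-forms on $Y$ that maps isomorphically onto a complement of $H^n(X)$ in $H^n(Y)$. Put $M'=M\otimes\Lambda Z$. Compose $f$ and $g$ with the restrictions to $Y$, and extend them by $z\mapsto z$ and $z\mapsto[z]$. This gives compatible morphisms $f':M'\to A_Y$ and $g':M'\to H(Y)$.

Since $M^1=0$ and $n\ge2$, the bicomplex $M'$ is the direct sum of $M$, $Z$ and a bicomplex concentrated in degrees $\ge n+2$. On $H_\partial$, $H_{\db}$ and $H_{BC}$, the map $g'$ is therefore bijective in degrees $\le n$, by the Lefschetz theorem. It is injective in degree $n+1$ by the hypothesis. So $g'$ satisfies \ref{E1} and \ref{E2} with $k=n$. By Remark \ref{rem:one}, $Y$ is $(n-1)$-strongly formal, and Theorem \ref{thm:half} applies.
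\end{proof}

\begin{remark}
In contrast with Theorem \ref{A}, the assumption $b_1(X)=0$ cannot be dropped here. Suppose that $b_1(X)>0$ and $h^{n,0}(Y)>h^{n,0}(X)$; the latter holds for all sufficiently ample $Y$. Choose $\alpha\ne0$ in the kernel of the Gysin map $H^{n,0}(Y)\to H^{n+1,1}(X)$, and let $\beta$ be the restriction of a non-zero holomorphic $1$-form on $X$. The non-zero form $\alpha\bar\beta$ is exact, by the projection formula and \ref{L2}. Also $\omega\alpha=0$ and $\alpha\beta=0$ for degree reasons. By Proposition \ref{prop:energy}, $Y$ is not strongly formal. This applies to the product $X$ of an elliptic curve and $\CP^n$, with $n\ge2$, which is strongly formal and has no primitive cohomology in degree $n+1$.
\end{remark}

\end{document}
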